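\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Mix}{\mathsf{M}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cost}[1]{\lVert #1\rVert}

\title{Makespan Bounds for Synchronous Pebble Motion\\ via Chord Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the principal theorem of McManamon and Yu on the worst-case makespan of synchronous pebble motion. The main observation is that the pebbles at the ends of any set of disjoint chords of a cycle can be exchanged in six rounds, however long the cycle is and however the chords cross. This follows from one identity among three rounds together with Gallai's even-partition theorem, and it replaces the cycle-cover, vacancy-delivery, and facial-identity arguments of the original proof. It also improves the result. With high probability, a random cubic graph has worst-case makespan $O(\log^2 n)$ at every pebble count. The earlier bounds were $O(\log^9 n)$ at full occupancy and $O_\rho(\log^3 n)$ at a fixed density $\rho<1$.
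\end{abstract}

\section{Introduction}

In synchronous pebble motion, labeled pebbles sit on distinct vertices of a graph and must be brought to prescribed targets. Any number of them may cross an edge in the same round, but two pebbles may neither arrive at one vertex nor pass each other on an edge. The extremal problem is to determine how many rounds the hardest instance on a given graph requires. McManamon and Yu~\cite[Theorem~2.3]{MY} bound this quantity for cycles, cycles with a chord, bridgeless cubic graphs, random cubic graphs, and 3-connected planar cubic graphs.

Their bounds for the last two families begin with a schedule for routing via matchings, a model in which adjacent pebbles are allowed to swap. A \emph{compiler} then replaces each matching by legal rounds. They build three compilers. The first gives every edge its own theta subgraph, taken from a low-congestion cycle cover, and batches disjoint thetas. The second uses expansion and Menger's theorem to carry vacancies to the matching edges, with a separate procedure for edges near short cycles. The third rotates the faces of a plane graph. We show that one operation on a cycle does the work of all three.

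\paragraph{Main results and methods.}
Theorem~\ref{thm:main} contains all five parts of the principal theorem of~\cite{MY}, with a stronger bound for random cubic graphs. The upper bounds are obtained as follows.
\begin{itemize}
\item \emph{One identity.} Color the ends of some disjoint chords alternately around a cycle. If every chord receives both colors, then three rounds exchange the pebbles across all the chords (Lemma~\ref{lem:ears}). The same computation gives the quadratic bound for 2-connected noncycles.
\item \emph{Chord exchange.} Every set of disjoint chords splits into two sets of this kind. Six rounds therefore suffice for any such set (Theorem~\ref{thm:chords}).
\item \emph{Hamiltonian transfer.} In a Hamiltonian cubic graph, each edge is a chord of the Hamilton cycle or lies on it. A conjugation extends chord exchange to the edges of the cycle, so every matching costs $O(1)$ rounds (Theorem~\ref{thm:hamiltonian}). This handles random cubic graphs at all densities at once, and no argument about vacancies is needed.
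\item \emph{Planar transfer.} In a 3-connected planar cubic graph, every edge is a chord in one of boundedly many families of disjoint cycles (Theorem~\ref{thm:planar}).
\end{itemize}

\paragraph{Related work: rotations and routing.}
Yu and Rus~\cite{YR} found a three-rotation transposition on a theta graph and deduced the quadratic bound by conjugation. Lemma~\ref{lem:ears} generalizes both their identity, which is the case of one ear, and the facial-star identity of~\cite[Section~6.1]{MY}, which is the case of chords cutting off disjoint arcs. What we add is that the chords may cross, and that this makes every set of chords cheap. McManamon and Yu name shared rotations and Hamilton cycles as possible ways to lower their exponent~\cite[Section~4.3]{MY}, without giving a construction. We keep their strategy of compiling the schedules of Alon, Chung, and Graham~\cite{ACG}. The lower bounds are not new. In particular, the chorded-cycle argument is that of~\cite{MY}, which builds on Foerster et~al.~\cite{FGHKSW}.

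\paragraph{Related work: graph decompositions.}
Gallai proved that the vertices of any graph can be divided into two sets that each induce a subgraph with even degrees \cite[Problem~5.17]{Lovasz}. Lemma~\ref{lem:gallai} is this theorem for the crossing graph of the chords, and we include the known linear-algebra proof (see Caro~\cite{Caro}). Our alternating families are closely related to the bipartizing matchings of Fleischner~\cite{Fleischner}, and we claim only the application of the lemma to routing. The planar batching in Lemma~\ref{lem:stars} condenses the one in~\cite{MY}. Covers by induced star forests are studied in general by Axenovich et~al.~\cite{ADRU}.

\paragraph{Organization.}
Section~\ref{sec:model} gives the definitions, the theorem, and the results we import. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:upper} proves the chord exchange and the Hamiltonian transfer, and Section~\ref{sec:planar} treats planar graphs. Section~\ref{sec:discussion} comments on algorithms and open problems.

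\section{Model and Principal Results}\label{sec:model}

All graphs are finite and simple, and $G=(V,E)$ has $n$ vertices. A \emph{configuration} places $p$ labeled pebbles on distinct vertices. In a \emph{round}, every pebble stays put or moves to a neighboring vertex, subject to two rules: the new positions are distinct, and no edge is crossed in both directions. Let $\Mix_p(G)$ be the least $T$ such that every configuration of $p$ pebbles can be turned into every other in at most $T$ rounds, or $+\infty$ if there is no such $T$. Put $\Rot(G)=\Mix_n(G)$.

When $p=n$, we identify a round with the permutation of $V$ that sends the old position of each pebble to its new one. The two rules say that this permutation rotates vertex-disjoint cycles of $G$ and fixes all other vertices. Products of permutations act from right to left. The \emph{cost} $\cost\pi$ of a permutation $\pi$ is the least number of rounds with product $\pi$. Thus
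\[
 \cost{\pi\pi'}\le\cost\pi+\cost{\pi'},\qquad
 \cost{\pi^{-1}}=\cost\pi,\qquad
 \Rot(G)=\max_\pi\cost\pi .
\]
For a matching $M$, let $\tau_M=\prod_{uv\in M}(u\ v)$. The \emph{matching-routing number} $\rt(G)$ is the least $T$ such that every permutation of $V$ is a product of at most $T$ permutations $\tau_M$. Consequently,
\begin{equation}\label{eq:compile}
 \Rot(G)\le\rt(G)\cdot\max_M\cost{\tau_M}.
\end{equation}

\begin{proposition}[Distance and density]\label{prop:sandwich}
For $1\le p\le n$, we have $\diam(G)\le\Mix_p(G)\le\Rot(G)$.
\end{proposition}

\begin{proof}
A pebble advances by at most one edge per round, which gives the first inequality. For the second, fill the empty vertices of both configurations with dummy pebbles, route the full instance, and ignore the dummies.
\end{proof}

For $2\le s\le\lfloor n/2\rfloor$, let $H_{n,s}$ be the cycle $v_0v_1\cdots v_{n-1}$ with the additional edge $v_0v_s$. For even $n$, let $G_{n,3}$ be a uniformly random cubic graph on $n$ labeled vertices. \emph{With high probability} means with probability tending to one as $n\to\infty$.

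\begin{theorem}[Principal makespan bounds]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every connected 2-regular graph has $\Rot(G)=+\infty$. So do some 2-edge-connected graphs that are not cycles.
\item Every 2-connected noncycle has $\Rot(G)\le10n^2$, and for $2\le s\le\lfloor n/2\rfloor$,
\[
 \frac{n(n-1)}{6s}\le\Rot(H_{n,s})\le10n^2 .
\]
Hence $\Rot(H_{n,s})=\Theta(n^2)$ for fixed $s$, and the maximum of $\Rot(G)$ over 2-connected noncycles on $n$ vertices is $\Theta(n^2)$.
\item Some connected cubic graphs have $\Rot(G)=+\infty$, while all connected bridgeless cubic graphs have $\Rot(G)\le10n^2$.
\item With high probability, for all $1\le p\le n$ simultaneously,
\[
 \log_2(n/3)\le\Mix_p(G_{n,3})\le\Rot(G_{n,3})=O(\log^2n).
\]
\item For even $n\ge4$ and $1\le p\le n$, the maximum of $\Mix_p(G)$ over 3-connected planar cubic graphs on $n$ vertices lies between $n/4$ and $3240\,n$.
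\end{enumerate}
Each upper bound on $\Rot(G)$ holds for $\Mix_p(G)$ at every $p\le n$.
\end{theorem}

Item (4) implies both random cubic statements of~\cite{MY}, on taking $p=n$ and $p=\lfloor\rho n\rfloor$. Table~\ref{tab:compare} shows where the improvement comes from.

\begin{table}[t]
\caption{Rounds spent on one matching, and the resulting makespan bounds. The random cubic rows hold with high probability.}
\label{tab:compare}
\centering\small
\smallskip
\begin{tabular}{@{}lllll@{}}
\toprule
&\multicolumn{2}{l}{McManamon and Yu~\cite{MY}}&\multicolumn{2}{l}{This paper}\\
Graph family and occupancy&One matching&Makespan&One matching&Makespan\\
\midrule
Random cubic, full&$O(\log^7n)$&$O(\log^9n)$&$O(1)$&$O(\log^2n)$\\
Random cubic, fixed density $\rho<1$&$O_\rho(\log n)$&$O_\rho(\log^3n)$&$O(1)$&$O(\log^2n)$\\
3-connected planar cubic, any&$O(1)$&$O(n)$&$O(1)$&$O(n)$\\
\bottomrule
\end{tabular}
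\end{table}

\paragraph{Proof dependencies and scope.}
All lower bounds and infinite values in Theorem~\ref{thm:main} are established in Section~\ref{sec:lower}. The upper bounds are Proposition~\ref{prop:quadratic} for items (2) and (3), Corollary~\ref{cor:random} for item (4), and Theorem~\ref{thm:planar} for item (5). Proposition~\ref{prop:sandwich} carries them to smaller pebble counts. Apart from textbook facts on connectivity and plane graphs, we import three results.
\begin{enumerate}
\item[(A)] \emph{Alon, Chung, and Graham \cite[Theorems~1 and~7]{ACG}.} A connected graph has $\rt(G)\le3n$. If $G$ is $d$-regular and all its adjacency eigenvalues other than the first have absolute value at most $\lambda<d$, then $\rt(G)=O\bigl(d^2(d-\lambda)^{-2}\log^2n\bigr)$.
\item[(B)] \emph{Friedman~\cite{Friedman}.} For fixed $\varepsilon>0$, with high probability all adjacency eigenvalues of $G_{n,3}$ other than the first have absolute value at most $2\sqrt2+\varepsilon$.
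\item[(C)] \emph{Robinson and Wormald~\cite{RW}.} With high probability $G_{n,3}$ has a Hamilton cycle.
\end{enumerate}
Results (A) and (B) play the same role in~\cite{MY}. The classical theorem (C) is our only additional input. It is a substantial theorem, but it supplies only a cycle, and a Hamilton cycle by itself does not make matchings cheap: $H_{n,2}$ is Hamiltonian, yet $\Rot(H_{n,2})/\rt(H_{n,2})=\Omega(n)$. In return we need neither the Parter--Yogev cycle covers nor the connectivity, diameter, and short-cycle theorems for random regular graphs that~\cite{MY} uses. We also prove the quadratic upper bound, which~\cite{MY} quotes from~\cite{YR}. No statement from either paper is assumed.

The auxiliary theorems of~\cite{MY} are not reproved. For instance, their vacancy theorem produces schedules in which no cycle is ever rotated, and ours need not have that property.

\section{Lower Bounds}\label{sec:lower}

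\subsection{Distance and reachability}

In a cubic graph, fewer than $3\cdot2^t$ vertices lie within distance $t$ of a given vertex, so the diameter is at least $\log_2(n/3)$. The graph $K_4$ and the prisms $C_{n/2}\mathbin\square K_2$ with $n\ge6$ are 3-connected, planar, and cubic, and have diameter at least $n/4$. By Proposition~\ref{prop:sandwich}, the lower bounds in items (4) and (5) follow.

A connected 2-regular graph is a cycle, and its rounds generate only $n$ of the $n!$ permutations. Two triangles with one common vertex form a 2-edge-connected graph in which every round is an even permutation. Finally, subdivide one edge in each of two copies of $K_4$ and join the two new vertices. The result is a connected cubic graph with a bridge, and no rotation takes a pebble over the bridge. In each case $\Rot(G)=+\infty$. This proves item (1) and the first half of item (3).

\subsection{Cycles with one chord}

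\begin{proposition}[Chorded-cycle bound~\cite{MY}]\label{prop:chorded}
$\Rot(H_{n,s})\ge n(n-1)/(6s)$.
\end{proposition}

\begin{proof}
Let $x_i$ be the pebble at $v_i$, and consider the cyclic order $(x_0,\dots,x_{n-1})$. The three cycles of $H_{n,s}$ all contain $v_0$, so a round rotates at most one of them. Rotating the outer cycle preserves the cyclic order. Rotating $v_0v_1\cdots v_s$ changes it only by moving $x_s$ past $x_0,\dots,x_{s-1}$. Rotating $v_0v_sv_{s+1}\cdots v_{n-1}$ changes it only by moving $x_0$ past $x_1,\dots,x_{s-1}$. The opposite rotations undo these changes. In every case, one pebble passes at most $s$ others.

A triple of pebbles changes its cyclic orientation only if it contains the passing pebble and one of those passed. Thus a round reorients at most $s(n-2)$ triples. Reversing the cyclic order reorients all $\binom n3$ triples, so it takes at least $\binom n3/(s(n-2))=n(n-1)/(6s)$ rounds.
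\end{proof}

\section{Rotation Routing at Full Occupancy}\label{sec:upper}

From now on every vertex is occupied. Given a cycle $C$ of $G$, fix a direction on it, write $v^+$ for the successor of $v\in V(C)$, and let $R$ be the round $v\mapsto v^+$ that rotates $C$.

\subsection{The alternating-ear identity}

An \emph{ear} of $C$ is a path that has two distinct ends on $C$ and shares no other vertex and no edge with $C$. A \emph{chord} is an ear with one edge. Given a family of vertex-disjoint ears, list their ends in order around $C$ as $a_1,b_1,\dots,a_k,b_k$, and call $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$ the two \emph{sides}. The family is \emph{alternating} if every ear has one end in each side. An ear may join $a_i$ to any $b_j$. Starting the list one place later interchanges the names of the sides.

\begin{lemma}[Alternating-ear identity]\label{lem:ears}
Let $X$ be an alternating family of ears of $C$, and let $B$ be either side.
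\begin{enumerate}
\item[(a)] The permutation $\sigma_B=\prod_{b\in B}(b\ b^+)$ is a product of three rounds.
\item[(b)] If the ears are chords, then $\tau_X$ is a product of three rounds that move only vertices of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define two permutations, with indices modulo $k$ (Figure~\ref{fig:identity}).
\begin{itemize}
\item $\alpha$ moves pebbles one step along each arc of $C$ from $a_i$ to $b_i$, and along each ear from $B$ to $A$.
\item $\beta$ moves pebbles one step along each arc of $C$ from $b_i$ to $a_{i+1}$, and along each ear from $A$ to $B$.
\end{itemize}
In both cases every vertex involved is entered once and left once, and no edge is used twice. Hence $\alpha$ and $\beta$ are rounds.

Apply $\alpha$ and then $\beta$. A pebble in $B$ or in the interior of an ear takes one step along its ear and then returns. A pebble at $v\in V(C)\setminus B$ is moved to $v^+$ by one of the two rounds. It takes a second step along $C$ exactly when $v^+\in B$. So $\beta\alpha$ rotates $C$ while skipping the vertices of $B$, and fixes everything else. No two vertices of $B$ are consecutive on $C$, so $\sigma_BR$ has the same description. This proves (a):
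\begin{equation}\label{eq:identity}
 \sigma_B=\beta\alpha R^{-1}.
\end{equation}
If $ab\in X$ is a chord with $b\in B$, then $\beta(a)=b$ and $\beta(b)=b^+$, so $\beta^{-1}(b\ b^+)\beta=(a\ b)$. Conjugating \eqref{eq:identity} gives $\tau_X=\beta^{-1}\sigma_B\beta=\alpha R^{-1}\beta$, which proves (b).
\end{proof}

\begin{figure}[t]
\centering
\newcommand{\hexagon}{%
 \node[v] (a1) at (90:1.3) {$a_1$};
 \node[v] (b1) at (30:1.3) {$b_1$};
 \node[v] (a2) at (-30:1.3) {$a_2$};
 \node[v] (b2) at (-90:1.3) {$b_2$};
 \node[v] (a3) at (-150:1.3) {$a_3$};
 \node[v] (b3) at (150:1.3) {$b_3$};
 \draw[gray,dotted] (a1)--(b1)--(a2)--(b2)--(a3)--(b3)--(a1)
   (a1)--(b2) (a2)--(b3) (a3)--(b1);}
\begin{tikzpicture}[v/.style={circle,draw,minimum size=5.5mm,inner sep=0pt,font=\small},
 m/.style={-{Latex},line width=0.9pt}]
\begin{scope}
 \hexagon
 \foreach \x/\y in {b1/a2,b2/a3,b3/a1,a1/b2,a2/b3,a3/b1} \draw[m] (\x)--(\y);
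 \node at (0,-2) {$\beta$};
\end{scope}
\begin{scope}[xshift=4.3cm]
 \hexagon
 \foreach \x/\y in {b1/a1,a2/b1,b2/a2,a3/b2,b3/a3,a1/b3} \draw[m] (\x)--(\y);
 \node at (0,-2) {$R^{-1}$};
\end{scope}
\begin{scope}[xshift=8.6cm]
 \hexagon
 \foreach \x/\y in {a1/b1,a2/b2,a3/b3,b2/a1,b3/a2,b1/a3} \draw[m] (\x)--(\y);
 \node at (0,-2) {$\alpha$};
\end{scope}
\end{tikzpicture}
\caption{Performed from left to right, these rounds exchange the pebbles across three crossing chords. The six arcs of the outer cycle may be subdivided arbitrarily.}
\label{fig:identity}
\end{figure}

A single ear is always alternating. This case already gives the quadratic bound.

\begin{proposition}[Quadratic bound, after Yu and Rus~\cite{YR}]\label{prop:quadratic}
If $G$ is 2-connected and not a cycle, then $\Rot(G)\le10n^2$. This applies to all connected bridgeless cubic graphs.
\end{proposition}

\begin{proof}
Any two distinct vertices $x,y$ lie on a common cycle $C$. Since $G$ is 2-connected and $G\ne C$, this cycle has an ear. Let $b$ be an end of the ear, so that $t=(b\ b^+)$ has cost at most three. The permutation $tR$ fixes $b$ and permutes the other vertices of $C$ cyclically. Hence, for suitable $0\le i,j<n$, the permutation $h=R^i(tR)^j$ sends $b$ to $x$ and $b^+$ to $y$. Then $(x\ y)=hth^{-1}$ has cost at most $2(i+4j)+3\le10n$. Fewer than $n$ transpositions suffice to write any permutation.

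If a connected cubic graph had a cut vertex $v$, then some component of $G-v$ would be attached to $v$ by a single edge, which is a bridge. This proves the last assertion.
\end{proof}

\subsection{Arbitrary sets of chords}

Two disjoint chords \emph{cross} if their ends interlace on $C$.

\begin{lemma}[Gallai partition]\label{lem:gallai}
Every set $X$ of vertex-disjoint chords of $C$ can be partitioned into at most two alternating families.
\end{lemma}

\begin{proof}
Work over $\mathbb F_2$. For $e\in X$, let $d_e$ be the parity of the number of chords of $X$ that cross $e$. Define a matrix $L$ by
\[
 (Lx)_e=\sum_{f\text{ crosses }e}(x_e+x_f)\qquad(x\in\mathbb F_2^X).
\]
It is symmetric with diagonal $d$, so $x^{\mathsf T}Lx=d^{\mathsf T}x$ for all $x$. Therefore $d\in(\ker L)^\perp=\operatorname{im}L$. Choose $x$ with $Lx=d$, and divide $X$ into two parts according to the value of $x_e$. Now $(Lx)_e$ is the parity of the number of chords in the \emph{other} part that cross $e$. Since it equals $d_e$, the chord $e$ crosses an even number of chords in its own part.

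Count the ends of chords of that part lying strictly inside one of the two arcs cut off by $e$. A chord crossing $e$ contributes one end, and any other chord contributes zero or two. The total is even, so the two ends of $e$ lie in different sides.
\end{proof}

\begin{theorem}[Chord exchange]\label{thm:chords}
Let $M$ be a matching in which every edge is a chord of one of the vertex-disjoint cycles $C_1,\dots,C_m$. Then $\cost{\tau_M}\le6$.
\end{theorem}

\begin{proof}
On each cycle, split the chords belonging to $M$ by Lemma~\ref{lem:gallai}, and apply Lemma~\ref{lem:ears}(b) to the two parts in turn. Rounds on different cycles move disjoint sets of vertices, so they can be performed together.
\end{proof}

\subsection{Hamiltonian and random cubic graphs}

\begin{theorem}[Hamiltonian transfer]\label{thm:hamiltonian}
Every Hamiltonian cubic graph satisfies $\Rot(G)\le486\,\rt(G)$.
\end{theorem}

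\begin{proof}
Let $C$ be a Hamilton cycle. Each vertex $v$ lies on exactly one chord, which we write as $v\bar v$. A chord is joined by edges of $C$ to at most four other chords. Greedy coloring therefore divides the chords into five classes such that no two ends within a class are consecutive on $C$. By Lemma~\ref{lem:gallai}, these classes split into at most ten alternating families. Their sides, at most twenty in number, partition $V$.

Let $M$ be a matching. Fix one side $B$, and put
\[
 U=\{b\in B: bb^+\in M\},\qquad
 \sigma=\prod_{b\in B}(b\ b^+),\qquad
 \tau=\prod_{b\in U}(b\ \bar b).
\]
Then $\cost\sigma\le3$ by Lemma~\ref{lem:ears}(a), and $\cost\tau\le6$ by Theorem~\ref{thm:chords}. By the choice of the classes, the triples $\{\bar b,b,b^+\}$ with $b\in B$ are pairwise disjoint, so we may evaluate $\tau\sigma\tau\sigma\tau$ on each triple separately. For $b\notin U$ we get $(b\ b^+)^2=1$. For $b\in U$, the middle factor $\sigma\tau\sigma$ acts as $(b^+\ \bar b)$, and conjugating it by $\tau$ gives $(b^+\ b)$. Thus
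\[
 \prod_{b\in U}(b\ b^+)=\tau\sigma\tau\sigma\tau,
\]
at a cost of at most $3\cdot6+2\cdot3=24$.

Doing this for every side exchanges the ends of each edge of $M\cap E(C)$ exactly once. The remaining edges of $M$ are chords and take six more rounds. Hence $\cost{\tau_M}\le20\cdot24+6=486$, and \eqref{eq:compile} applies.
\end{proof}

\begin{corollary}[Random cubic graphs]\label{cor:random}
With high probability, $\Rot(G_{n,3})=O(\log^2n)$.
\end{corollary}

\begin{proof}
By (B) and (C), with high probability $G_{n,3}$ is Hamiltonian and satisfies the eigenvalue hypothesis of (A) with $\lambda=2.9$. Then $\Rot(G_{n,3})\le486\,\rt(G_{n,3})=O(\log^2n)$.
\end{proof}

\section{Planar Makespan Bounds}\label{sec:planar}

A 3-connected planar cubic graph need not be Hamiltonian, but its faces provide enough cycles for Theorem~\ref{thm:chords}.

\begin{theorem}[Planar transfer]\label{thm:planar}
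Every 3-connected planar cubic graph satisfies
\[
 \Rot(G)\le1080\,\rt(G)\le3240\,n .
\]
\end{theorem}

As in~\cite{MY}, where the factor is $900$, the cycles come from stars in the dual graph. We make no attempt to optimize the constant.

\begin{lemma}[Induced star forests]\label{lem:stars}
The edges of a planar graph $H$ can be partitioned into at most $180$ induced subgraphs of $H$, each of which is a disjoint union of stars.
\end{lemma}

\begin{proof}
By Euler's formula, the vertices of a planar graph can be ordered so that each has at most five earlier neighbors, and hence can be properly colored with six colors. Fix such an order and coloring of $H$. For $1\le i\le5$ and $1\le j\le6$, let $S_{ij}$ consist of the edges that join a vertex of color $j$ to its $i$th earlier neighbor. These thirty sets partition $E(H)$.

Every edge of $S_{ij}$ has an end of color $j$, and that end meets no other edge of $S_{ij}$. So $S_{ij}$ is a disjoint union of stars whose leaves have color $j$, and each of these stars is induced in $H$. Contract the stars in $H$, discard loops and repeated edges, and six-color the resulting planar graph. No edge of $H$ joins two stars of the same color. This divides $S_{ij}$ into six induced star forests.
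\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Embed $G$ in the plane. By 3-connectivity, every face is bounded by a cycle, and two such cycles meet in at most a single vertex or a single edge~\cite{MT}. As $G$ is cubic, two faces with a common vertex have a common edge. Thus the dual $G^*$ is simple, adjacent faces meet in exactly one edge, and nonadjacent faces have disjoint boundaries.

Apply Lemma~\ref{lem:stars} to $G^*$ and fix one of the forests. Consider a star in it with center $F$ and leaves $F_1,\dots,F_k$, and let $e_i$ be the edge shared by $F$ and $F_i$. The paths $\partial F_i-e_i$ are pairwise disjoint and meet $\partial F$ only at their ends. Substituting them for the edges $e_i$ in $\partial F$ gives a cycle with chords $e_1,\dots,e_k$. Since the forest is induced, its different stars give vertex-disjoint cycles.

We have partitioned $E(G)$ into at most $180$ sets, each consisting of chords of vertex-disjoint cycles. By Theorem~\ref{thm:chords}, every matching $M$ has $\cost{\tau_M}\le180\cdot6=1080$. Now use \eqref{eq:compile} and the bound $\rt(G)\le3n$ from (A).
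\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Construction of Schedules and Open Questions}\label{sec:discussion}

\paragraph{Constructing the schedule.}
Given a matching-routing schedule and either a Hamilton cycle or a plane embedding, the two transfers run in polynomial time. They require only greedy colorings and the solution of the linear systems $Lx=d$ over $\mathbb F_2$. In a random cubic graph, a Hamilton cycle can be found with high probability by a randomized polynomial-time algorithm~\cite{FJMRW}.

\paragraph{Extremal questions.}
For random cubic graphs, the gap between $\log n$ and $\log^2n$ in Theorem~\ref{thm:main} is inherited entirely from the routing bound (A). An estimate $\rt(G_{n,3})=O(\log n)$ would give $\Mix_p(G_{n,3})=\Theta(\log n)$ for all $p\ge1$. Nenadov~\cite{Nenadov} proves a logarithmic routing bound for $d$-regular graphs with $d$ sufficiently large and $\lambda<d/72$, a range that excludes cubic graphs. Theorems~\ref{thm:hamiltonian} and~\ref{thm:planar} also suggest a common generalization: does every 3-connected cubic graph satisfy $\Rot(G)=O(\rt(G))$?

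\begin{thebibliography}{99}

\bibitem{ACG}
N.~Alon, F.~R.~K. Chung, and R.~L. Graham, \emph{Routing permutations on graphs via matchings}, SIAM J. Discrete Math., 7 (1994), pp.~513--530.

\bibitem{ADRU}
M.~Axenovich, P.~D\"orr, J.~Rollin, and T.~Ueckerdt, \emph{Induced and weak induced arboricities}, arXiv:1803.02152, 2018.

\bibitem{Caro}
Y.~Caro, \emph{Simple proofs to three parity theorems}, Ars Combin., 42 (1996), pp.~175--180.

\bibitem{Fleischner}
H.~Fleischner, \emph{Bipartizing matchings and Sabidussi's compatibility conjecture}, Discrete Math., 244 (2002), pp.~77--82.

\bibitem{FGHKSW}
K.-T. Foerster, L.~Groner, T.~Hoefler, M.~Koenig, S.~Schmid, and R.~Wattenhofer, \emph{Multi-agent pathfinding with $n$ agents on graphs with $n$ vertices: Combinatorial classification and tight algorithmic bounds}, in Algorithms and Complexity (CIAC 2017), Springer, 2017, pp.~247--259.

\bibitem{Friedman}
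J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc., 195 (2008), no.~910.

\bibitem{FJMRW}
A.~Frieze, M.~Jerrum, M.~Molloy, R.~Robinson, and N.~Wormald, \emph{Generating and counting Hamilton cycles in random regular graphs}, J. Algorithms, 21 (1996), pp.~176--198.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, 2nd ed., North-Holland, Amsterdam, 1993.

\bibitem{MY}
L.~McManamon and J.~Yu, \emph{Makespan bounds for synchronous pebble motion on graphs}, arXiv:2611.05839, 2026.

\bibitem{MT}
B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{Nenadov}
R.~Nenadov, \emph{Routing permutations on spectral expanders via matchings}, arXiv:2209.03838, 2022.

\bibitem{RW}
R.~W. Robinson and N.~C. Wormald, \emph{Almost all cubic graphs are Hamiltonian}, Random Structures Algorithms, 3 (1992), pp.~117--125.

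\bibitem{YR}
J.~Yu and D.~Rus, \emph{Pebble motion on graphs with rotations: Efficient feasibility tests and planning algorithms}, in Algorithmic Foundations of Robotics XI, Springer, 2015; expanded version, arXiv:1205.5263.

\end{thebibliography}
\end{document}
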